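\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Laguerre curves and Hilbert series of Milnor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hilbert series of Milnor algebras of reduced plane curves of
degree $d$ with stability threshold at most $2d-4$, a bound satisfied by every
line arrangement and every free curve. Their number is the Fibonacci number
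$F_d$. Each of them is realized by concurrent lines together with the curve
defined by a Laguerre polynomial in its variable and its parameter. We also
answer in two ranges the question of Dimca and Sticlaru on the possible graded
Betti numbers of Milnor algebras. In particular, we prove their conjecture that
every ordered partition of the type occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$ with its usual grading, and let $C:f=0$ be a reduced curve of
degree $d\geq 3$ in $\PP^2$. We consider the {\it Milnor algebra}
$M(f)=S/(f_x,f_y,f_z)$, its Hilbert series $HP(M(f))=\sum_k\dim M(f)_kT^k$, and
the module of {\it Jacobian syzygies}
$$AR(f)=\{(a,b,c)\in S^3~:~af_x+bf_y+cf_z=0\}.$$
This module has a minimal resolution
\begin{equation}\label{res}
0\to\bigoplus_{j=1}^{m-2}S(-e_j)\to\bigoplus_{i=1}^{m}S(-d_i)\to AR(f)\to 0,
\end{equation}
with $d_1\leq\dots\leq d_m$ and $e_1\leq\dots\leq e_{m-2}$. The $d_i$ are the
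{\it exponents} of $C$, and $C$ is {\it free} when $m=2$. By \cite{HS}, see
also \cite[Section 2]{DSbetti}, one has
\begin{equation}\label{num}
\ep_j:=e_j-d_{j+2}\geq 1\quad\text{and}\quad d=d_1+d_2+1-t,
\quad\text{where } t=\sum_j\ep_j.
\end{equation}
The integer $t$ is the {\it type} of $C$, introduced in \cite{ADP}.

Which series $HP(M(f))$, and which resolutions \eqref{res}, actually occur?
The second problem is Question 2.2 in \cite{DSbetti}. Necessary conditions were
found in \cite{dPW}, \cite{DS3syz} and \cite{DSbetti}. The existence results
concern particular classes: free and nearly free curves \cite{DSexp}, examples
of type $t\leq4$ \cite{ADP}, \cite{DStype}, \cite{DSbetti}, and the families of
line arrangements treated in \cite{MN}. Much work has gone into the case
$d_1=\dots=d_m$, $\ep_1=\dots=\ep_{m-2}=1$, that of the maximal Tjurina curves,
see \cite{DSmax} and \cite{ADS}. The recent paper \cite{Hubs} constructs line
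arrangements of this kind for $d-d_1\leq70$.

\begin{definition}\label{def}
(i) Following \cite{DSkoszul}, the {\it stability threshold} $st(C)$ is the
least $q$ such that $\dim M(f)_k$ is constant for $k\geq q$. This constant is
the total Tjurina number $\tau(C)$.

\noindent (ii) A sequence $\delta=(\delta_0,\dots,\delta_{d-2})$ of nonnegative
integers is {\it admissible} if its sum is $d-1$ and
$\delta_{k+1}\geq\min(\delta_k,2)$ for $0\leq k<d-2$.

\noindent (iii) A {\it Betti datum} of degree $d$ consists of integers
$1\leq d_1\leq\dots\leq d_m$ and $e_1\leq\dots\leq e_{m-2}$, with $m\geq2$,
satisfying \eqref{num}.
\end{definition}

Every free curve satisfies $st(C)\leq 2d-4$, and so does every line
arrangement, see \cite{Sch} and \cite{DIM}. Our first result lists all the
Hilbert series in this range.

\begin{thm}\label{thmH}
Let $d\geq3$. A power series is the Hilbert series of the Milnor algebra of a
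reduced plane curve $C$ of degree $d$ with $st(C)\leq2d-4$ if and only if it
has the form
\begin{equation}\label{HP}
\frac{1}{(1-T)^2}\sum_{k=0}^{d-2}\left(T^k+(\delta_k-2)T^{d-1+k}\right)
\end{equation}
for an admissible sequence $\delta$.
\end{thm}

\begin{cor}\label{corF}
The number of such series is the Fibonacci number $F_d$, where $F_1=F_2=1$.
Among the curves of degree $d$ with a given series \eqref{HP}, there is one
which maximizes all the graded Betti numbers of $AR(f)$ simultaneously.
\end{cor}

The second result concerns the resolutions themselves.

\begin{thm}\label{thmB}
Consider a Betti datum of degree $d$ with $d_m\leq d-2$. Assume that one of the
following conditions holds.

\noindent (i) For each $j$, either $\ep_j=1$ or $e_j\geq d-1$.

\noindent (ii) $d\geq 3d_1-1$.

\noindent Then there is a reduced plane curve of degree $d$ whose resolution
\eqref{res} is given by this datum.
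\end{thm}

The next statement proves Conjecture 2.1 in \cite{DSbetti}, which was verified
there for $t\leq 4$.

\begin{cor}\label{corP}
Every ordered partition $t=\ep_1+\dots+\ep_p$ of an integer $t\geq1$ is
associated by \eqref{num} with a reduced plane curve. Such a curve exists in
every degree $d\geq 6t-1$.
\end{cor}

In the second section we express the syzygies of certain curves through the
ideal of a finite scheme $Z$ of tangency points with a foliation. Adding a leaf
to the curve removes from $Z$ the points on this leaf. The use of such a
Bourbaki ideal is standard, see \cite{DS3syz}, and free curves were constructed
from members of a pencil in \cite{V} and \cite{DIPS}. The difficulty is to
prescribe $Z$ while adding few leaves, since a general curve of degree $n$ has
$n(n-1)$ distinct vertical tangents.

In the third section we use the Laguerre curve of degree $n$, which has only
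$n-1$ vertical tangents in the affine plane. They carry tangency schemes of
lengths $1,2,\dots,n-1$, and we show that the singular point at infinity
contributes nothing to $Z$. The fourth section uses tangent lines to a conic to
obtain arbitrary integers $\ep_j$. In the last section we complete the proof of
Theorem \ref{thmB} and state which cases of the question remain open.

\section{Logarithmic vector fields, tangency schemes and resolutions}

The sheaf $\Der(-\log C)$ of vector fields tangent to $C$ is locally free of
rank two. In local coordinates $(s,w)$ its determinant is generated by
$f\partial_s\wedge\partial_w$, see \cite{Sa}. The bundle
$E=\Der(-\log C)(-1)$ has determinant $\OO(1-d)$, and
$AR(f)=\bigoplus_kH^0(E(k))$, see \cite{DSe}.

Let $\xi$ be one of the two derivations $\partial_y$ and
$x\partial_x-y\partial_y$, and let $\nu\in\{0,1\}$ be the degree of its
coefficients. The first one has the single zero $(0:1:0)$ on $\PP^2$, and the
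zeros of the second are the three coordinate points. At each zero, the local
vector field defined by $\xi$ has an invertible linear part.

\begin{definition}
A {\it model} is a reduced curve $C=G\cup H$, with $G:g=0$ and $H:h=0$,
together with a choice of $\xi$, such that:

\noindent (i) all the components of $H$, and no component of $G$, are invariant
under $\xi$;

\noindent (ii) $H$ contains the line $z=0$ and the zeros of $\xi$;

\noindent (iii) $G$ contains neither a zero of $\xi$ nor the point $(0:0:1)$.
\end{definition}

For a model we set $r=\deg g+\nu$. The derivation $\theta=g\xi$ preserves the
ideal $(gh)$, so it gives a section of $E(r)$. We denote by $Z$ the zero scheme
of this section and by $I_Z\subset S$ its saturated ideal.

Near a point $p$ which is not a zero of $\xi$, we use analytic coordinates
$(s,w)$ centered at $p$ in which $\xi$ is a unit times $\partial_w$, and we
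call them {\it adapted}. If $p\in H$, then $H$ is given near $p$ by $s=0$. A
node of $G$ is {\it transverse} if neither branch is tangent to $\xi$.

\begin{lem}\label{local}
For a model, $Z$ is a finite subscheme of $G$. Moreover, the following hold at
a point $p\in G$.

\noindent (i) Assume $p\notin H$. If $G$ is smooth at $p$, then $Z$ is defined
at $p$ by $g$ and $\xi(g)$. If $p$ is a transverse node, then it is a reduced
point of $Z$.

\noindent (ii) Assume $p\in H$. If some $\eta\in\Der(-\log C)_p$ satisfies
$\eta(s)=s$, then $p\notin Z$. This applies when $G$ has a weighted homogeneous
equation in adapted coordinates, in particular when $p$ is a smooth point or a
transverse node of $G$.
\end{lem}

\proof
Let $p$ be a zero of $\xi$. Since $p\in C$, the values at $p$ of the
logarithmic vector fields span at most a line. Hence the elements of
$\mathfrak m_p\Der(-\log C)_p$ have linear part of rank at most one. The linear
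part of $\theta$ is invertible, so $p\notin Z$. At any other point outside $G$
the tangent vector $\theta(p)$ is nonzero, and again $p\notin Z$.

Let $p\in G$. The ideal of $Z$ is the image of the map
$\eta\mapsto\theta\wedge\eta$ from $\Der(-\log C)_p$ to its determinant. Up to
a unit, $\theta\wedge\eta=g\,\eta(s)\,\partial_s\wedge\partial_w$. So this
ideal consists of the functions $\eta(s)$ if $p\notin H$, and of the functions
$\eta(s)/s$ if $p\in H$. Taking $\eta=g\partial_s$, respectively
$\eta=sg\partial_s$, we see that it contains $g$.

For $p\notin H$ the ideal is $(g,g_w):g_s$. If $G$ is smooth at $p$, then $g_s$
or $g_w$ is a unit, and we get $(g,g_w)$. At a transverse node the branches are
graphs $w=\psi_1(s)$ and $w=\psi_2(s)$. Replacing $w$ by
$s(w-\psi_1)/(\psi_2-\psi_1)$ gives adapted coordinates in which $G$ is
$w(w-s)=0$. The logarithmic fields $s\partial_s+w\partial_w$ and
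$w(\partial_s+\partial_w)$ send $s$ to $s$ and to $w$, and all logarithmic
fields vanish at $p$. This proves (i).

The first claim in (ii) follows from the description of the ideal. In the
weighted homogeneous case we take for $\eta$ a multiple of the weighted Euler
field. Transverse nodes were put in this form above. A smooth germ $G$ becomes
$w=0$ or $s=w^k$ after a change of $w$.

Finally, a smooth point of $C$ lying on $G$ with $\xi(g)\neq0$ is not in $Z$,
by (i). Hence $Z$ is finite.
\endproof

The Koszul complex of $\theta$ is the exact sequence
$0\to\OO(-r)\to E\to\mathcal I_Z(r+1-d)\to0$. Line bundles on $\PP^2$ have no
$H^1$, so we get an exact sequence
\begin{equation}\label{bour}
0\to S(-r)\to AR(f)\to I_Z(r+1-d)\to0.
\end{equation}
We say that a model of degree $d$ {\it realizes} a Betti datum of degree $d$ if
$r=d_1$ and the minimal generators and relations of $I_Z$ have, respectively,
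the degrees
\begin{equation}\label{shift}
d_i+d_1+1-d\quad(2\leq i\leq m),\qquad e_j+d_1+1-d\quad(1\leq j\leq m-2).
\end{equation}
For $m=2$ this means $I_Z=S$. When the model realizes the datum, \eqref{bour}
and the horseshoe lemma give a resolution of $AR(f)$ of the shape \eqref{res}.
It is minimal, because the additional matrix entries have degrees $e_j-d_1>0$.

The ideals $I_Z$ in the next two sections have the following form.

\begin{lem}\label{HB}
Let $A_1,\dots,A_p,B_1,\dots,B_p$ be nonconstant forms such that $B_i$ and
$A_j$ are coprime for $i\leq j$. Then the forms
$$P_j=B_1\cdots B_j\,A_{j+1}\cdots A_p,\qquad 0\leq j\leq p,$$
minimally generate a saturated ideal. Its minimal relations are
$B_jP_{j-1}=A_jP_j$ for $1\leq j\leq p$.
\end{lem}

\proof
For $p=0$ the ideal is $S$. Let $p>0$, and suppose that a prime form divides
all the $P_j$. It divides $P_0$, so there is a largest $j$ for which it divides
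$A_j$. As it divides $P_j$, it divides some $B_i$ with $i\leq j$, a
contradiction. Thus the $P_j$ have no common factor. Up to sign they are the
maximal minors of the bidiagonal matrix of the stated relations, and the
Hilbert--Burch theorem applies.
\endproof

\section{The syzygies of Laguerre curves}

We regard the Laguerre polynomial $L_n^{(x)}(y)$ as a polynomial of degree $n$
in two variables, namely
\begin{equation}\label{Ln}
L_n=\sum_{j=0}^n\frac{(x+j+1)\cdots(x+n)}{j!\,(n-j)!}(-y)^j.
\end{equation}
The curve $L_n=0$ was studied for arithmetic purposes in \cite{HW}. We need
three classical identities, see \cite[Section 5.1]{Sz}:
\begin{gather}
y\,\partial_y^2L_n+(x+1-y)\,\partial_yL_n+nL_n=0,\label{ode}\\
(k+1)L_{k+1}=(2k+1+x-y)L_k-(x+k)L_{k-1},\label{rec}\\
y\,\partial_yL_n=nL_n-(x+n)L_{n-1}.\label{dy}
\end{gather}
Differentiating the generating function
$\sum_nL_nT^n=(1-T)^{-x-1}e^{-yT/(1-T)}$ with respect to $x$ gives a fourth
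one:
\begin{equation}\label{dx}
\partial_xL_n=\sum_{k=0}^{n-1}\frac{L_k}{n-k}.
\end{equation}

\begin{lem}\label{aff}
For $n\geq1$ the affine curve $L_n=0$ is reduced and smooth. The scheme
$L_n=\partial_yL_n=0$ is supported at the points $(-k,0)$ with $2\leq k\leq n$,
and its ideal at $(-k,0)$ is $(x+k,y^{k-1})$.
\end{lem}

\proof
For each value of $x$, the polynomial $L_n$ is a nonzero solution of
\eqref{ode}. Hence it has no multiple root $y\neq0$. The polynomial $L_n(x,0)$
has the simple roots $-1,\dots,-n$, and this gives smoothness. By \eqref{Ln},
the root $y=0$ of $L_n(-k,y)$ has multiplicity exactly $k$. So $y$ is a local
parameter on the curve at $(-k,0)$, the function $x+k$ has order $k$ there, and
$\partial_yL_n$ has order $k-1$.
\endproof

The next lemma controls the point at infinity. The degree bound is the
essential part.

\begin{lem}\label{inf}
Let $A=(x+1)\cdots(x+n)$. There is a polynomial $B\in\C[x,y]$ of degree at most
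$n$ such that $A\,\partial_xL_n\equiv B\,\partial_yL_n$ modulo $L_n$.
\end{lem}

\proof
Set $M_k=(x+k+1)\cdots(x+n)L_k$ for $0\leq k\leq n$. We claim that
$M_k\equiv q_k\,\partial_yL_n$ modulo $L_n$, with $\deg q_k\leq n-k$. We can
take $q_n=0$, and $q_{n-1}=-y$ by \eqref{dy}. For $1\leq k\leq n-1$ the
recurrence \eqref{rec} gives
$$M_{k-1}=(2k+1+x-y)M_k-(k+1)(x+k+1)M_{k+1},$$
and the claim follows by descending induction. In view of \eqref{dx}, we can
take $B=\sum_{k=0}^{n-1}(x+1)\cdots(x+k)\,q_k/(n-k)$.
\endproof

Fix now $n\geq1$, $q\geq0$ and a possibly empty subset
$\Lambda=\{\lambda_1<\dots<\lambda_t\}$ of $\{1,\dots,n-1\}$. Let
$\xi=\partial_y$ and
\begin{equation}\label{curve}
g=z^nL_n(x/z,y/z),\qquad
h=z\prod_{\substack{1\leq k\leq n\\ k-1\notin\Lambda}}(x+kz)\,
\prod_{i=1}^q(x-iz).
\end{equation}
Since $g(0,1,0)\neq0$ and $g(0,0,1)=1$, this is a model. It has $r=n$ and
$d=2n+q+1-t$.

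We first show that $Z$ does not meet the line $z=0$. At the points of $G$ on
this line we have $x\neq0$. In terms of the affine coordinates $x,y$, the
functions $s=1/x$ and $w=y/x$ give adapted coordinates there, after a
translation of $w$. By Lemma \ref{inf}, the vector field
$$\eta=-x\,\partial_x+\frac{xB}{A}\,\partial_y
=s\,\partial_s+\Big(w+\frac{B}{A}\Big)\partial_w$$
is tangent to $G$. Moreover
$$\frac BA=\frac{s^nB(1/s,w/s)}{(1+s)\cdots(1+ns)}$$
is regular along $s=0$, because $\deg B\leq n$. Hence $\eta$ is a logarithmic
vector field with $\eta(s)=s$, and Lemma \ref{local} (ii) applies.

In the affine plane, Lemmas \ref{local} and \ref{aff} show that $Z$ is the
disjoint union of the schemes with ideals $(x+\lambda_j+1,y^{\lambda_j})$, for
$1\leq j\leq t$. Put $\lambda_0=0$ and apply Lemma \ref{HB} with
$$A_j=x+(\lambda_j+1)z,\qquad B_j=y^{\lambda_j-\lambda_{j-1}}.$$
The forms $P_j=y^{\lambda_j}A_{j+1}\cdots A_t$ vanish simultaneously only at
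the points $A_i=y=0$, and at such a point they generate $(A_i,y^{\lambda_i})$.
So they generate $I_Z$. They have degrees $\lambda_j+t-j$, and the $j$-th
relation has degree $\lambda_j+t-j+1$. Comparing with \eqref{shift}, we obtain
the following.

\begin{prop}\label{propL}
The model \eqref{curve} realizes the Betti datum with $m=t+2$ and
$$d_1=n,\qquad d_2=n+q,\qquad d_{j+2}=n+q+\lambda_j-j,\qquad\ep_j=1
\qquad(1\leq j\leq t).$$
Every Betti datum with $d_m\leq d-2$ and all $\ep_j=1$ is of this form.
\end{prop}

For the last claim, take $n=d_1$, $q=d_2-d_1$ and $\lambda_j=d_{j+2}-d_2+j$.
The $\lambda_j$ are positive and strictly increasing, and
$\lambda_t=d_m+d_1+1-d\leq n-1$.

\proof[Proof of Theorem \ref{thmH}]
Let $C$ be any reduced curve of degree $d$, and define integers $\delta_k$ for
$k\geq0$ by $(1-T)^2HP(AR(f))=\sum_k\delta_kT^k$. By \eqref{res} and
\eqref{num},
\begin{equation}\label{delta}
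\delta_k=\#\{i\leq2~:~d_i\leq k\}+\#\{j~:~d_{j+2}\leq k<e_j\}.
\end{equation}
Thus $\delta_k=0$ for $k<d_1$, $\delta_k=1$ for $d_1\leq k<d_2$, and
$\delta_k\geq2$ for $k\geq d_2$. The exact sequence
$$0\to AR(f)(1-d)\to S(1-d)^3\to S\to M(f)\to0$$
yields
$$(1-T)^2HP(M(f))=\sum_{k=0}^{d-2}T^k+\sum_{k\geq0}(\delta_k-2)T^{d-1+k}.$$
The coefficients of this series are the second differences of the eventually
constant function $\dim M(f)_k$. Hence the series is a polynomial vanishing at
$T=1$, and $st(C)\leq2d-4$ if and only if $\delta_k=2$ for all $k\geq d-1$. In
this case the vanishing at $T=1$ reads $\delta_0+\dots+\delta_{d-2}=d-1$. So
$HP(M(f))$ has the form \eqref{HP} with $\delta$ admissible.

Conversely, let $\delta$ be admissible. It consists of zeros, followed by ones,
followed by integers $\geq2$, and each of the three groups may be empty. If
there are no zeros, then $\delta=(1,\dots,1)$, which is realized by $d$
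concurrent lines, with exponents $(0,d-1)$. Otherwise let $d_1\geq1$ be the
number of zeros and $d_2$ the number of entries $\leq1$. As the sum is $d-1$,
some entry is at least $2$, so $d_2\leq d-2$. Let $d_3\leq\dots\leq d_m$ be the
list in which each $k$ with $d_2\leq k\leq d-2$ occurs $\delta_k-2$ times, and
put $\ep_j=1$. The condition on the sum says
$$(d_2-d_1)+2(d-1-d_2)+t=d-1,$$
which is the equality in \eqref{num}. Proposition \ref{propL} gives a curve
with this Betti datum. By \eqref{delta}, its sequence is $\delta$ followed by
$2,2,\dots$, as required.
\endproof

\proof[Proof of Corollary \ref{corF}]
Distinct admissible sequences give distinct series. Deleting the zeros
identifies admissible sequences with the ordered partitions of $d-1$ in which
the ones come first. Their generating function is
$$\frac1{1-T}\cdot\frac1{1-T^2/(1-T)}=\frac1{1-T-T^2}
=\sum_{k\geq0}F_{k+1}T^k.$$
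Next, $\delta$ determines $d_1$ and $d_2$. For $k\geq d_2$, formula
\eqref{delta} shows that at most $\delta_k-2$ indices $j$ have $d_{j+2}=k$, and
at most $\delta_k-2$ have $e_j=k+1$. All these bounds are attained when every
$\ep_j$ is $1$, as for the curves just constructed.
\endproof

\begin{ex}
(i) Take $n=6$, $q=0$ and $\Lambda=\{1,3,4\}$. The curve
$$C:~z(x+z)(x+3z)(x+6z)\,z^6L_6(x/z,y/z)=0$$
has degree $10$ and exponents $(6,6,6,7,7)$. Its sequence is
$\delta=(0,0,0,0,0,0,3,4,2)$, and $\tau(C)=55$.

\noindent (ii) For $q=0$ and $\Lambda=\{1,\dots,t\}$ all the exponents are
equal to $n$. These are maximal Tjurina curves, by \cite[Theorem 3.1]{DSmax}.
Unlike the examples in \cite{ADS} and \cite{Hubs}, they are not line
arrangements.
\end{ex}

\section{The syzygies in the case of tangent lines to a conic}

In this section we fix a Betti datum such that $d_m\leq d-2$, $e_j\leq d-2$ for
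all $j$, and $d\geq3d_1-1$. We realize it by an arrangement of lines and
conics. The underlying configuration is a degenerate Poncelet grid, compare
\cite{Sw}.

Put $n=d_1-1$ and $p=m-2$, and for $0\leq j\leq p$ set
$$k_j=d-2-d_{j+2},\qquad n_j=k_0+\ep_1+\dots+\ep_j,\qquad
K_j=\{n_j-k_j+1,\dots,n_j\}.$$
Then $k_0\geq\dots\geq k_p\geq0$ and $n_p=n$. For $j\geq1$ the inequality
$e_j\leq d-2$ means $k_j\geq\ep_j$. Hence the intervals $K_j$ cover
$\{1,\dots,n\}$. We call two indices {\it close} if they belong to a common
$K_j$. The next lemma is a known property of unit interval graphs, see
\cite{Ro} and \cite{CK}. We include its short proof.

\begin{lem}\label{unit}
There are integers $N_1<\dots<N_n$ such that two indices $u<v$ are close if and
only if $N_v-N_u<n$.
\end{lem}

\proof
We first choose real numbers $\alpha_1<\dots<\alpha_n$ with distinct fractional
parts, such that $\alpha_v-\alpha_u<1$ exactly for the close pairs $u<v$.
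Suppose that $\alpha_1,\dots,\alpha_{v-1}$ are chosen. The indices $\leq v$
which are close to $v$ form an interval $\{u,\dots,v\}$. We need
$$\alpha_v>\alpha_{v-1},\qquad \alpha_v>\alpha_{u-1}+1\ \text{ if } u>1,\qquad
\alpha_v<\alpha_u+1\ \text{ if } u<v.$$
When $u<v$, the indices $u$ and $v-1$ are close, so $\alpha_{v-1}<\alpha_u+1$.
Hence these conditions always define a nonempty open interval, and we can
choose $\alpha_v$.

Let $\rho_v\in\{0,\dots,n-1\}$ be the rank of the fractional part of $\alpha_v$
among the $n$ fractional parts, and put $N_v=n\lfloor\alpha_v\rfloor+\rho_v$.
The map $\alpha_v+k\mapsto N_v+nk$, for $k\in\mathbb Z$, preserves the order.
This gives the claim.
\endproof

Set $q_v=2^{N_v}$ and $\ell_v=x+q_v^2y-q_vz$. Let $\xi=x\partial_x-y\partial_y$
and
$$g=\ell_1\cdots\ell_n,\qquad h=xz\,h'\prod_{k=0}^{n-1}Q_k,\qquad
Q_k=z^2-(2^k+2^{-k}+2)xy.$$
Here $h'$ has degree $d-3n-2\geq0$. It is a product of distinct forms $z^2+ixy$
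with $i$ a positive integer, multiplied by $y$ when this degree is odd. We get
a model of degree $d$ with $r=n+1=d_1$.

The lines $\ell_u=0$ and $\ell_v=0$, for $u<v$, meet at
$$p_{uv}=(q_uq_v:1:q_u+q_v),$$
and no third line of $G$ passes through this point. The only point of
$\ell_v=0$ where $\xi(\ell_v)=x-q_v^2y$ vanishes is $(q_v^2:1:2q_v)$. It is a
smooth point of $G$ and lies on the conic $Q_0=0$. In particular all the nodes
of $G$ are transverse. At $p_{uv}$ the function $z^2/xy$ takes the value
$2^k+2^{-k}+2$, where $k=N_v-N_u$. So $p_{uv}\in H$ exactly when $u$ and $v$
are close. By Lemma \ref{local}, $Z$ is the reduced set of the points $p_{uv}$
with $u$ and $v$ not close.

For $1\leq j\leq p$ let
$$A_j=\prod_{n_{j-1}<v\leq n_j}\ell_v,\qquad
B_j=\prod_{n_{j-1}-k_{j-1}<v\leq n_j-k_j}\ell_v.$$
The sequence $n_j-k_j$ is strictly increasing, starts at $0$, and satisfies
$n_j-k_j\leq n_{j-1}$. Hence Lemma \ref{HB} applies, and
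$P_j=\prod_{v\notin K_j}\ell_v$.

At a point lying on at most one line of $G$, some $P_j$ is a unit, since the
$K_j$ cover all the indices. The same holds at $p_{uv}$ when $u$ and $v$ are
close. When they are not close, every $P_j$ vanishes at $p_{uv}$, and intervals
containing $u$ and $v$ give the local generators $\ell_v$ and $\ell_u$.
Therefore $I_Z=(P_0,\dots,P_p)$. Finally,
$$\deg P_j=n-k_j=d_{j+2}+d_1+1-d\quad\text{and}\quad\deg A_j=\ep_j,$$
in agreement with \eqref{shift}. This proves the following.

\begin{prop}\label{propC}
A Betti datum with $d_m\leq d-2$, all $e_j\leq d-2$ and $d\geq3d_1-1$ is
realized by a model whose components are lines and conics defined over
$\mathbb Q$.
\end{prop}

\section{Second order syzygies of high degree}

It remains to produce the relations of degree $e_j\geq d-1$. Each of them comes
from adding one more curve to $G$. The effect on $Z$ is a basic double link in
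the sense of \cite{LR}.

\begin{lem}\label{add}
Consider a model such that $I_Z$ is generated in degrees $<r$, and let
$1\leq a\leq\ep$. Then there is a form $\gamma$ of degree $\ep$ such that
replacing $g$ by $g\gamma$ gives a model, with $r'=r+\ep$ and zero scheme $Z'$,
having the following property. The minimal resolution of $I_{Z'}$ is obtained
from that of $I_Z$ by raising all the degrees by $\ep$ and adding one generator
of degree $r'-a$ and one relation of degree $r'-a+\ep$.
\end{lem}

\proof
Choose pairwise nonproportional linear forms $l_0,\dots,l_{\ep-a}$ in $x,y$,
none of them dividing $xy\,g(x,y,0)$. Put $\phi=l_0^al_1\cdots l_{\ep-a}$. Then
$\xi(\phi)=l_0^{a-1}V$ with $\deg V=\ep-a+\nu$. The form $V$ is prime to
$\phi$, because $\xi(l_i)$ is not a multiple of $l_i$.

The zero set of $\xi(\phi)$ consists of lines through $(0:0:1)$. Such a line
can be a component of $C$ only if it is invariant. It is then $x=0$ or, for
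$\nu=1$, possibly $y=0$. As $\phi$ is prime to $xy$, the form $\xi(\phi)$ does
not vanish identically on these invariant lines. Also, $\phi$ is nonconstant on
each affine component of $G$, since it does not vanish at the points at
infinity of $G$. Hence the following points form a finite set $W$ in the plane
$z=1$: the singular points of $C$, the points of $G$ where $\xi(g)=0$, the
points of $C$ where $\xi(\phi)=0$, and the critical points of $\phi$ on the
smooth part of $G$.

Choose $c\neq0$ outside $\phi(W)$, and let $\Gamma$ be the curve defined by
$\gamma=\phi-cz^\ep$. It is smooth in the affine plane and avoids $W$, the
coordinate points, and the points at infinity of $G$. In particular it avoids
$Z$. It has no invariant component, since $\xi(\gamma)=\xi(\phi)$. So we get a
new model, and $Z'=Z$ outside $\Gamma$.

We now apply Lemma \ref{local} along $\Gamma$. The points of $\Gamma\cap G$ are
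transverse nodes outside $H$, hence reduced points of $Z'$. The affine points
of $\Gamma\cap H$ are not in $Z'$. At the remaining affine points of $\Gamma$,
the scheme $Z'$ is defined by $\gamma$ and $V$, since $l_0\neq0$ there. Note
also that $V$ does not vanish on $\Gamma\cap C$.

At a point $(1:y_0:0)$ of $\Gamma$ we have $y_0\neq0$. In the chart $x=1$ we
take $s=z$ if $\nu=0$ and $s=z/\sqrt y$ if $\nu=1$, so that $\xi(s)=0$. For a
suitable local coordinate $w=w(y)$, the curve $\Gamma$ is then $s^\ep=w^a$ or
$s^\ep=w$. So this point is not in $Z'$.

Thus $Z'$ is the disjoint union of $Z$ and the complete intersection
$\gamma=gV=0$. Since $g\in I_Z$, it is defined by the ideal
$I'=\gamma I_Z+(gV)$. Put $b=\deg(gV)=r'-a$. As $\gamma$ and $gV$ are coprime,
there is an exact sequence
$$0\to S(-b-\ep)\to I_Z(-\ep)\oplus S(-b)\to I'\to0.$$
The mapping cone is a free resolution of $I'$ of length one, with the stated
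degrees. So $I'$ is saturated and $I'=I_{Z'}$. This resolution is minimal: the
old relations are unchanged, the new one has degree at least $r'$, and all the
generators have degree less than $r'$.
\endproof

\proof[Proof of Theorem \ref{thmB}]
We show that the datum is realized by a model, by induction on the number of
indices $j$ with $e_j\geq d-1$. If there are none, we use Proposition
\ref{propL} in case (i) and Proposition \ref{propC} in case (ii).

Otherwise $e_{m-2}\geq d-1$. Put $\ep=\ep_{m-2}$ and $a=d-1-d_m$, so that
$1\leq a\leq\ep$. Delete $d_m$ and $e_{m-2}$, and subtract $\ep$ from all the
other $d_i$ and $e_j$. Since $d_1=t+(d-1-d_2)>\ep$, the result is a Betti datum
of degree $d-\ep$. Its exponents are at most $d-\ep-2$, and it satisfies the
same condition (i) or (ii) as the original datum.

By induction it is realized by a model with $r=d_1-\ep$. By \eqref{shift}, the
ideal $I_Z$ of this model is generated in degrees $<r$. Lemma \ref{add} gives a
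model of degree $d$ with $r'=d_1$. The new generator and the new relation have
degrees
$$d_1-a=d_m+d_1+1-d\quad\text{and}\quad d_1-a+\ep=e_{m-2}+d_1+1-d,$$
and the other degrees, raised by $\ep$, are the remaining ones in
\eqref{shift}. So this model realizes the original datum.
\endproof

\proof[Proof of Corollary \ref{corP}]
Take $m=p+2$, $d_1=2t$, $d_2=d-1-t$ and
$$d_{j+2}=d_2+\ep_1+\dots+\ep_{j-1},\qquad e_j=d_2+\ep_1+\dots+\ep_j.$$
For $d\geq6t-1$ we have $d_2\geq5t-2\geq d_1$, so this is a Betti datum of
degree $d$. It satisfies $d_m=d-1-\ep_p\leq d-2$ and $d\geq3d_1-1$, and Theorem
\ref{thmB} (ii) applies.
\endproof

\begin{rk}
Theorem \ref{thmB} is not a complete answer to \cite[Question 2.2]{DSbetti}. It
leaves open the data with $d_m\geq d-1$, where further restrictions are known,
see \cite[Section 5]{DSbetti}. It also leaves open the data with $d<3d_1-1$ in
which some $j$ has both $\ep_j\geq2$ and $e_j\leq d-2$. Likewise, we do not
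classify the Hilbert series with $st(C)>2d-4$.

Theorem \ref{thmH} shows that arrangements of $d$ lines have at most $F_d$
distinct Hilbert series. We do not know whether all $F_d$ series occur for line
arrangements.
\end{rk}

\end{document}
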